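\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[a4paper,top=30mm,bottom=30mm,left=35mm,right=35mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Qr}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\title{Large deviations under resetting: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Zamparo's large deviation
principle for additive functionals of a stochastic process under a
general resetting mechanism. The lower bound comes from one
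exponential change of measure, which is selected by minimizing a
smooth function of one real variable. The only limit theorem involved
is the strong law of large numbers: Cram\'er's theorem, the large
deviation theory of renewal-reward processes, and convex duality are
not used. No moment or smoothness condition is imposed, and the
resetting times may depend on the process. For the upper bound we make
explicit a local boundedness condition that the original proof uses
without stating it. An example shows that the theorem is false if this
condition is omitted.
\end{abstract}

\section{Introduction}

A stochastic process under resetting is restarted from scratch at the
epochs of a renewal process \cite{EMS}. One of the effects of
resetting is to reshape the large fluctuations of time integrals, such
as occupation times and areas. For Poissonian resetting this effect
was studied in \cite{MST,HMMT}. Zamparo \cite{Z} then treated
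arbitrary processes and arbitrary waiting times between resets. His
main result, Theorem 3.3 of \cite{Z}, is a large deviation principle
(LDP) whose rate function is computed from the waiting time $S_1$ and
the integral $X_1$ accumulated before the first reset:
\begin{equation*}
I(w)=\sup\Big\{\zeta+wk~:~\Ex\big[e^{\zeta S_1+kX_1}\big]\le 1\Big\}.
\end{equation*}
This function can have affine stretches, which represent dynamical
phase transitions and put the result out of the direct reach of the
G\"artner-Ellis theorem.

The proof in \cite{Z} builds the lower bound in four stages. The sharp
form of Cram\'er's theorem in the plane yields an LDP for
renewal-reward processes, which is imported from \cite{Zrr}. Its rate
function is rewritten as a Legendre-Fenchel transform by means of a
minimax theorem, a truncation, and repeated convex conjugation
(\cite{Z}, Appendix A). That LDP is then applied to a conditioned
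model, together with a tail estimate for the number of renewals.
Finally, the conditioning is removed by another duality argument
(\cite{Z}, Appendix C).

Other approaches to cumulative processes work under additional
hypotheses. Exponential moment conditions appear in the early papers
of Kuczek and Crank \cite{KC} and Glynn and Whitt \cite{GW94}, and in
the theory of Borovkov, Mogulskii, and Prokopenko \cite{BMP}. Chi
\cite{Chi} and Tsirelson \cite{Ts} combine exponential tilting with
uniform renewal theorems, under assumptions that provide a root of the
equation $\Ex[e^{\zeta S_1+kX_1}]=1$. A further route contracts an LDP
for empirical measures \cite{LMZ,MZ,CCC}, and requires some control of
the rewards.

In this paper we obtain the lower bound in one stage and without any
hypothesis. If $a>I(w)$, then by the very definition of $I$ the
function $\Ex[e^{\zeta S_1+kX_1}]$ exceeds 1 along the whole parabola
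$\zeta=a-wk+\epsilon k^2$. This remains true after a suitable
truncation, and the truncated function attains a minimum on the
parabola. Tilting the law at the point of minimum makes typical a time
average within $2\sqrt{\epsilon a}$ of $w$, at a cost of at most $a$
per unit time. No equation has to be solved for $\zeta$, and affine
stretches and boundary points of the effective domain of $I$ need no
separate treatment.

The ingredients are classical, and our contribution is the way they
are combined. The change of measure is Cram\'er's. Removing a
truncation through nested compact sets is a step in the textbook proof
of Cram\'er's theorem on the line (\cite{DZ}, Section 2.2.1), and the
term $\epsilon k^2$ is an analytic counterpart of the Gaussian
regularization used in higher dimension (\cite{DZ}, Section 2.2.2).
The truncation event is taken from \cite{Z}. Our upper bound is a
shortened version of the renewal estimate and Chernoff argument in
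Appendix B of \cite{Z}.

The statement in \cite{Z} needs one correction. Its hypothesis
controls the contribution of the last, unfinished interval only when
that interval is long, whereas its proof uses a bound for intervals of
every length. We state the missing condition, and we show by an
example that the theorem fails without it. Our theorem covers every
model for which the argument of \cite{Z} is valid, including all the
Brownian applications given there.

The paper is organized as follows. Section \ref{sec:LDP} introduces
the model, states the theorem, and reduces it to a lower and an upper
estimate. Section \ref{sec:short} discusses the condition on short
intervals, and Section \ref{sec:conclusions} contains some final
remarks. The proofs are given in the appendices. Numbered items of
\cite{Z} refer to the arXiv version.

\section{Large fluctuations of additive functionals}
\label{sec:LDP}

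A \textit{cycle} consists of a waiting time $S_n\in[0,+\infty)$ and a
jointly measurable real process $\{B_{n,\tau}\}_{\tau\ge 0}$. The
cycles $n=1,2,\ldots$ are i.i.d., and we realize them on a product
space $(\Omega,\mathcal{F},\prob)$. We assume $\prob[S_1>0]>0$. Unlike
\cite{Z}, we allow $S_n$ and $\{B_{n,\tau}\}_{\tau\ge 0}$ to be
dependent. With $T_0:=0$, $T_n:=S_1+\cdots+S_n$, and
$N_t:=\sup\{n\ge 0:T_n\le t\}$, the process under resetting is
$Z_t:=B_{N_t+1,t-T_{N_t}}$. Given a measurable $f:\Rl\to\Rl$, we study
the \textit{additive functional}
\begin{equation*}
F_t:=\int_0^tf(Z_\tau)\,d\tau.
\end{equation*}
For these integrals to make sense, it is understood that
$M_n:=\int_0^{S_n}|f(B_{n,\tau})|\,d\tau$ is almost surely finite. Put
\begin{equation*}
R_{n,u}:=\int_0^uf(B_{n,\tau})\,d\tau\quad(0\le u\le S_n),\qquad
X_n:=R_{n,S_n},\qquad V_n:=X_1+\cdots+X_n,
\end{equation*}
with $V_0:=0$. Then $X_n=0$ whenever $S_n=0$, and
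\begin{equation}
F_t=V_{N_t}+R_{N_t+1,t-T_{N_t}}.
\label{F_dec}
\end{equation}
The $X_n$ are the \textit{rewards}, and the last term of (\ref{F_dec})
is the \textit{incomplete reward}.

\subsection{The large deviation principle}

The rewards enter the theory through the functions
\begin{equation*}
\Phi(\zeta,k):=\Ex\big[e^{\zeta S_1+kX_1}\big],\qquad
\varphi(k):=\sup\big\{\zeta\in\Rl:\Phi(\zeta,k)\le 1\big\},
\end{equation*}
where $\sup\emptyset:=-\infty$, and
\begin{equation}
I(w):=\sup_{k\in\Rl}\big\{wk+\varphi(k)\big\}
=\sup\big\{\zeta+wk:\Phi(\zeta,k)\le 1\big\}.
\label{def:I}
\end{equation}
As $\prob[S_1>0]>0$, the function $\Phi(\cdot,k)$ is strictly
increasing where it is finite and diverges at $+\infty$. Hence
$\varphi(k)<+\infty$, and $\Phi(\zeta,k)<1$ for $\zeta<\varphi(k)$.
The function $I$ is a supremum of affine functions, so it is convex
and lower semicontinuous. It is non-negative because $\Phi(0,0)=1$.

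The incomplete reward is described by
\begin{equation*}
H_t(k):=\Ex\big[e^{kR_{1,t}}\one_{\{S_1>t\}}\big],\qquad
\varpi(k):=\liminf_{t\uparrow+\infty}-\frac{1}{t}\ln H_t(k).
\end{equation*}
In the independent setting of \cite{Z} one has
$H_t(k)=\mathcal{E}_t(k)\prob[S_1>t]$ with
$\mathcal{E}_t(k):=\Ex[e^{k\int_0^tf(B_{1,\tau})d\tau}]$, so that
$\varpi$ is the function defined there. The local boundedness
condition announced in the introduction reads
\begin{equation}
\sup_{0\le t\le s}H_t(k)<+\infty
\quad\text{for all $s>0$ and all $k$ such that $\varphi(k)>-\infty$.}
\tag{L}\label{L}
\end{equation}

We say that $F_t$ satisfies a \textit{full LDP} with the rate function
$I$ if
\begin{align}
\liminf_{t\uparrow+\infty}\frac{1}{t}\ln\prob\bigg[\frac{F_t}{t}\in G\bigg]
&\ge-\inf_{w\in G}\{I(w)\}\quad\text{for every open $G\subseteq\Rl$},
\label{lower}\\
\limsup_{t\uparrow+\infty}\frac{1}{t}\ln\prob\bigg[\frac{F_t}{t}\in K\bigg]
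&\le-\inf_{w\in K}\{I(w)\}\quad\text{for every closed $K\subseteq\Rl$}.
\label{upper}
\end{align}
The rate function is \textit{good} if its level sets are compact. Set
$\ell:=\liminf_{s\uparrow+\infty}-\frac{1}{s}\ln\prob[S_1>s]$; we do
not need this to be a limit. The following is Theorem 3.3 of \cite{Z},
with (\ref{L}) made explicit and without the independence assumption.

\begin{theorem}
\label{th:main}
With $I$ given by (\ref{def:I}), the following statements hold:
\begin{enumerate}[$(i)$]
\item if $\Ex[e^{\rho|X_1|}]<+\infty$ for some $\rho>0$, then $I$ is
  good. If in addition $\ell>0$, then the only zero of $I$ is
  $\mu:=\Ex[X_1]/\Ex[S_1]$;
\item if $\varpi\ge\varphi$ on $\Rl$ and (\ref{L}) holds, then $F_t$
  satisfies a full LDP with the rate function $I$;
\item if $\varpi\ge\varphi$ on $\Rl$ and (\ref{L}) holds, then
  $\lim_{t\uparrow+\infty}\frac{1}{t}\ln\Ex[e^{kF_t}]=-\varphi(k)$ for
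  every $k\in\Rl$.
\end{enumerate}
\end{theorem}

Parts $(ii)$ and $(iii)$ result from Propositions \ref{prop:lower} and
\ref{prop:upper} below. Part $(i)$ concerns the function $I$ alone and
is verified in Appendix \ref{proof:main}.

\subsection{Lower bounds}

For each integer $i\ge 1$ define
\begin{equation*}
A_i:=\{S_1\le i,\,M_1\le i\},\qquad
\Phi_i(\zeta,k):=\Ex\big[e^{\zeta S_1+kX_1}\one_{A_i}\big].
\end{equation*}
Since $S_1$ and $X_1$ are bounded on $A_i$, the function $\Phi_i$ is
finite and smooth on $\Rl^2$. By monotone convergence, $\Phi_i$
increases pointwise to $\Phi$. The next lemma, proved in Appendix
\ref{proof:tilt}, extracts a lower bound from any point where $\Phi_i$
exceeds 1.

\begin{lemma}
\label{lem:tilt}
Suppose that $\Phi_i(\zeta,k)>1$. Then $\partial_\zeta\Phi_i(\zeta,k)>0$
and, with $v:=\partial_k\Phi_i(\zeta,k)/\partial_\zeta\Phi_i(\zeta,k)$,
\begin{enumerate}[$(i)$]
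\item $\liminf_{t\uparrow+\infty}\frac{1}{t}\ln\Ex[e^{kF_t}]\ge-\zeta$;
\item $\liminf_{t\uparrow+\infty}\frac{1}{t}\ln\prob\big[\frac{F_t}{t}\in G\big]
  \ge-(\zeta+vk)$ for every open set $G$ containing $v$.
\end{enumerate}
\end{lemma}

It remains to find a point at which $v$ is close to a given $w$ and
$\zeta+vk$ is not much larger than $I(w)$. This is achieved in
Appendix \ref{proof:lower} by minimizing $\Phi_i$ along a parabola,
with the following outcome.

\begin{proposition}
\label{prop:lower}
For every model, with no condition on $\varpi$ or $H_t$,
\begin{enumerate}[$(i)$]
\item $\liminf_{t\uparrow+\infty}\frac{1}{t}\ln\Ex[e^{kF_t}]\ge-\varphi(k)$
  for all $k\in\Rl$;
\item the lower bound (\ref{lower}) holds.
\end{enumerate}
\end{proposition}

\subsection{Upper bounds}

The hypotheses of the theorem are needed only to sum a geometric
series, which gives the first part of the next proposition. The proof
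is in Appendix \ref{proof:upper}.

\begin{proposition}
\label{prop:upper}
Consider the inequality
\begin{equation}
\limsup_{t\uparrow+\infty}\frac{1}{t}\ln\Ex\big[e^{kF_t}\big]\le-\varphi(k)
\quad\text{for all }k\in\Rl.
\label{mgf_upper}
\end{equation}
\begin{enumerate}[$(i)$]
\item If $\varpi\ge\varphi$ on $\Rl$ and (\ref{L}) holds, then
  (\ref{mgf_upper}) holds.
\item If (\ref{mgf_upper}) holds, then so does the upper bound
  (\ref{upper}).
\end{enumerate}
\end{proposition}

The condition $\varpi\ge\varphi$ is also necessary for
(\ref{mgf_upper}), because $\Ex[e^{kF_t}]\ge H_t(k)$.

\section{The incomplete reward at short times}
\label{sec:short}

Appendix B of \cite{Z} starts from an exponential bound on
$\mathcal{E}_t(k)\prob[S_1>t]$ for all $t\ge 0$, which is attributed to
the definition of $\varpi(k)$. That definition gives the bound for
large $t$ only, and (\ref{L}) is precisely what extends it to all
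$t\ge 0$. Short times matter because the unfinished interval at a late
time can be short. The following example meets all the stated
hypotheses of Theorem 3.3 of \cite{Z} and violates its conclusions
$(ii)$ and $(iii)$.

\begin{example}
\label{example}
Let $Y_1,Y_2,\ldots$ be independent standard Cauchy variables, and take
\begin{equation*}
S_n:=1,\qquad B_{n,\tau}:=Y_n\sin(2\pi\tau)\one_{\{\tau\le 1\}},\qquad f(z):=z.
\end{equation*}
All the rewards vanish, so $\varphi=0$ and $I(w)=+\infty$ for $w\ne 0$.
For $t\ge 1$ we have $\mathcal{E}_t(k)=1$ and $\prob[S_1>t]=0$, whence
$\varpi=\ell=+\infty$. However, $F_t=Y_{n+1}/\pi$ at $t=n+1/2$. Along
these times $\Ex[e^{kF_t}]=+\infty$ for all $k\ne 0$, and
\begin{equation*}
\prob\bigg[\frac{F_t}{t}\ge 1\bigg]=\prob[Y_1\ge\pi t]\sim\frac{1}{\pi^2t}.
\end{equation*}
Thus (\ref{upper}) fails for $K=[1,+\infty)$.
\end{example}

The same example shows that Proposition 3.1 and Corollary 3.2 of
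\cite{Z} need the same amendment. The role of the excursions of the
integral within a cycle is familiar from the classical limit theorems
for cumulative processes \cite{GW93}. In the usual situations
(\ref{L}) is automatic, as we check in Appendix \ref{proof:auto}.

\begin{proposition}
\label{prop:auto}
Condition (\ref{L}) holds in each of the following cases:
\begin{enumerate}[$(i)$]
\item $\varpi\ge\varphi$ on $\Rl$, and $f$ is bounded from below or from above;
\item $\Ex[e^{\rho M_1}]<+\infty$ for all $\rho>0$;
\item $S_1$ is independent of $\{B_{1,\tau}\}_{\tau\ge 0}$, and
  $\mathcal{E}_t(k)$ is bounded on bounded time intervals for each $k$.
\end{enumerate}
\end{proposition}

Case $(i)$ covers the positive occupation time and the absolute area
of the reset Brownian motion. Case $(iii)$ covers its area, for which
$\mathcal{E}_t(k)=e^{k^2t^3/6}$. Case $(ii)$ is the setting of
Corollary 3.1 of \cite{Z}. These results of \cite{Z} therefore stand
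as stated.

\section{Conclusions}
\label{sec:conclusions}

We have derived the LDP for additive functionals under resetting from
the strong law of large numbers and one-variable calculus. The lower
bound holds for every model, and the upper bound holds as soon as the
moment generating function obeys (\ref{mgf_upper}). Dynamical phase
transitions do not obstruct the change of measure, since the tilt is
chosen after truncation and is only required to land near the
prescribed value. Independence between the process and the waiting
times is never used, so the theorem also applies to resets that are
triggered by the trajectory, for instance at first-passage times.

\appendix

\section{Proof of Lemma \ref{lem:tilt}}
\label{proof:tilt}

If $\partial_\zeta\Phi_i(\zeta,k)=\Ex[S_1e^{\zeta S_1+kX_1}\one_{A_i}]$
were zero, then $S_1=X_1=0$ a.s.\ on $A_i$, and so
$\Phi_i(\zeta,k)\le 1$. Hence this derivative is positive.

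Let $\Qr$ be the product measure under which the cycles are i.i.d.\
and the law of the first cycle has density
$e^{\zeta S_1+kX_1}\one_{A_i}/\Phi_i(\zeta,k)$ with respect to its law
under $\prob$. Under $\Qr$ we have $S_n\le i$ and $M_n\le i$ for all
$n$, the mean of $S_1$ is positive, and the ratio of the means of
$X_1$ and $S_1$ is $v$. By the strong law of large numbers,
$T_n\to+\infty$ and $V_n/T_n\to v$ $\Qr$-a.s. On the event
$\{N_t+1=n,\,S_n\le i,\,M_n\le i\}$, formula (\ref{F_dec}) gives
\begin{equation}
|T_n-t|\le i\quad\text{and}\quad|V_n-F_t|\le i.
\label{overshoot}
\end{equation}
Since $N_t\to\infty$, it follows that $F_t/t\to v$ $\Qr$-a.s.

Let $G$ be an open set containing $v$. The event
$D_n:=\{F_t/t\in G,\,N_t+1=n\}$ depends on the first $n$ cycles only.
Using $\Phi_i(\zeta,k)>1$ and (\ref{overshoot}) we get
\begin{equation*}
\Qr[D_n]=\Ex\Bigg[\frac{e^{\zeta T_n+kV_n}}{\Phi_i(\zeta,k)^n}\,\one_{D_n}
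\prod_{m=1}^n\one_{\{S_m\le i,\,M_m\le i\}}\Bigg]
\le e^{\zeta t+(|\zeta|+|k|)i}\,\Ex\big[e^{kF_t}\one_{D_n}\big].
\end{equation*}
Summing over $n\ge 1$ and recalling that $\Qr[F_t/t\in G]\to 1$, we find
\begin{equation*}
\liminf_{t\uparrow+\infty}\frac{1}{t}
\ln\Ex\big[e^{kF_t}\one_{\{F_t/t\in G\}}\big]\ge-\zeta.
\end{equation*}
Part $(i)$ is the case $G=\Rl$. For part $(ii)$, apply this bound to an
interval $(v-\delta,v+\delta)\subseteq G$. When $F_t/t$ lies in that
interval we have $e^{kF_t}\le e^{(vk+\delta|k|)t}$, and we conclude by
letting $\delta\downarrow 0$. \qed

\section{Proof of Proposition \ref{prop:lower}}
\label{proof:lower}

\subsection{Proof of part $\boldsymbol{(i)}$}

If $\zeta>\varphi(k)$, then $\Phi(\zeta,k)>1$, so $\Phi_i(\zeta,k)>1$
for some $i$. Apply part $(i)$ of Lemma \ref{lem:tilt} and let $\zeta$
decrease to $\varphi(k)$. \qed

\subsection{Proof of part $\boldsymbol{(ii)}$}

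Fix an open set $G$, a point $w\in G$ with $I(w)<+\infty$, and a number
$a>I(w)$. Choose $\epsilon>0$ so small that $G$ contains every point
within distance $2\sqrt{\epsilon a}$ of $w$. Put
$\zeta_k:=a-wk+\epsilon k^2$ and
\begin{equation*}
L_i(k):=\Phi_i(\zeta_k,k)
=\Ex\Big[e^{aS_1+k(X_1-wS_1)+\epsilon k^2S_1}\one_{A_i}\Big].
\end{equation*}
As $\zeta_k+wk>I(w)$, definition (\ref{def:I}) forces
$\Phi(\zeta_k,k)>1$ for every $k$.

For all large $i$ the event $A_i\cap\{S_1>0\}$ has positive
probability, and then $L_i(k)\to+\infty$ as $|k|\to+\infty$ by Fatou's
lemma. For such $i$ the sets $\{k:L_i(k)\le 1\}$ are compact and
decreasing. Their intersection is empty, since $L_i(k)$ increases to
$\Phi(\zeta_k,k)>1$. Hence one of them is empty. Fix the corresponding
$i$, and let $k$ be a point of minimum of $L_i$.

Lemma \ref{lem:tilt} applies at $(\zeta_k,k)$. The equation
$0=L_i'(k)=(2\epsilon k-w)\,\partial_\zeta\Phi_i+\partial_k\Phi_i$
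says that
\begin{equation*}
v=w-2\epsilon k,\qquad\text{and therefore}\qquad \zeta_k+vk=a-\epsilon k^2.
\end{equation*}
Part $(ii)$ of the lemma, used for the open set $\Rl$, gives
$\epsilon k^2\le a$. Thus $|v-w|\le 2\sqrt{\epsilon a}$, and $v\in G$.
Using it again for $G$, we obtain
\begin{equation*}
\liminf_{t\uparrow+\infty}\frac{1}{t}\ln\prob\bigg[\frac{F_t}{t}\in G\bigg]
\ge-a+\epsilon k^2\ge-a.
\end{equation*}
Letting $a\downarrow I(w)$ and optimizing over $w\in G$ yields
(\ref{lower}). \qed

\section{Proof of Proposition \ref{prop:upper}}
\label{proof:upper}

\subsection{Proof of part $\boldsymbol{(i)}$}

We may suppose that $\varphi(k)>-\infty$. Let $\zeta<\varphi(k)$, so
that $\Phi(\zeta,k)<1$. The constant
$C:=\sup_{u\ge 0}\{e^{\zeta u}H_u(k)\}$ is finite: large values of $u$
are controlled by $\zeta<\varpi(k)$, and the others by (\ref{L}).
Splitting according to the value $n$ of $N_t$ in (\ref{F_dec}) and
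conditioning on the first $n$ cycles, we find
\begin{equation*}
e^{\zeta t}\,\Ex\big[e^{kF_t}\big]
=\sum_{n=0}^\infty\Ex\Big[e^{\zeta T_n+kV_n}\one_{\{T_n\le t\}}\,
e^{\zeta(t-T_n)}H_{t-T_n}(k)\Big]
\le C\sum_{n=0}^\infty\Phi(\zeta,k)^n<+\infty.
\end{equation*}
The bound does not depend on $t$. Letting $\zeta\uparrow\varphi(k)$
gives (\ref{mgf_upper}). \qed

\subsection{Proof of part $\boldsymbol{(ii)}$}

Let $A$ be an event on which $S_1$ and $X_1$ are integrable, with
$\Ex[S_1\one_A]>0$, and put $w_A:=\Ex[X_1|A]/\Ex[S_1|A]$. If
$\Phi(\zeta,k)\le 1$, then Jensen's inequality gives
$\prob[A]\,e^{(\zeta+w_Ak)\Ex[S_1|A]}\le 1$. Hence
\begin{equation}
I(w_A)\le-\frac{\ln\prob[A]}{\Ex[S_1|A]}.
\label{jensen}
\end{equation}
Taking $A=A_i$ and letting $i\uparrow\infty$ shows that
$\inf_{w\in\Rl}\{I(w)\}=0$.

Now let $K$ be closed. We may suppose that $\inf_{w\in K}\{I(w)\}>0$.
Pick $c$ with $0<c<\inf_{w\in K}\{I(w)\}$ and $w_o$ with $I(w_o)<c$, so
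that $w_o\notin K$. If $K_+:=K\cap[w_o,+\infty)$ is not empty, then it
has a least element $w_+>w_o$. As $I(w_+)>c$, there is $k$ such that
\begin{equation*}
w_+k+\varphi(k)>c>I(w_o)\ge w_ok+\varphi(k),
\end{equation*}
and this forces $k>0$. Therefore
$\prob[F_t/t\in K_+]\le e^{-tw_+k}\,\Ex[e^{kF_t}]$, which by
(\ref{mgf_upper}) is at most $e^{-ct}$ for all large $t$. The set
$K\cap(-\infty,w_o]$ is treated in the same way, with its greatest
element and a negative $k$. Thus $\prob[F_t/t\in K]\le 2e^{-ct}$ for
all large $t$, and (\ref{upper}) follows since $c$ is arbitrary. \qed

\section{Proof of Theorem \ref{th:main}}
\label{proof:main}

Parts $(ii)$ and $(iii)$ are contained in Propositions
\ref{prop:lower} and \ref{prop:upper}, so only part $(i)$ is left. By
dominated convergence, $\Ex[e^{\zeta S_1+\rho|X_1|}]$ tends to
$\prob[S_1=0]<1$ as $\zeta\downarrow-\infty$. Hence
$\Phi(\zeta,\pm\rho)\le 1$ for some $\zeta$, and $I(w)\ge\zeta+\rho|w|$
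for all $w$. The level sets of $I$ are thus bounded as well as closed.

Suppose also that $\ell>0$, so that $S_1$ has a finite exponential
moment. Bound (\ref{jensen}) with $A=\Omega$ gives $I(\mu)=0$. If
$w\ne\mu$, then $\theta:=\Ex[X_1-wS_1]\ne 0$, and the variable
$U:=\epsilon S_1-\theta(X_1-wS_1)$ has negative mean for a small
$\epsilon>0$. Its moment generating function is finite near the origin
by the Cauchy-Schwarz inequality, so $\Ex[e^{sU}]<1$ for some $s>0$.
This means that $\Phi(\zeta,k)<1$ for $\zeta:=s(\epsilon+\theta w)$ and
$k:=-s\theta$. Consequently $I(w)\ge\zeta+wk=s\epsilon>0$. \qed

\section{Proof of Proposition \ref{prop:auto}}
\label{proof:auto}

Cases $(ii)$ and $(iii)$ follow from $H_t(k)\le\Ex[e^{|k|M_1}]$ and
$H_t(k)\le\mathcal{E}_t(k)$, respectively. In case $(i)$ we may assume
by symmetry that $f\ge-c$ with $c\ge 0$. For $k\le 0$ we have
$H_t(k)\le e^{|k|ct}$. Let $k>0$ satisfy $\varphi(k)>-\infty$, and
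choose $\zeta$ with $\Phi(\zeta,k)\le 1$. Since $\varpi(k)>-\infty$,
the number $H_s(k)$ is finite for all large $s$. For $t\le s$ we have
$R_{1,t}\le X_1+cs$ on $\{t<S_1\le s\}$ and $R_{1,t}\le R_{1,s}+cs$ on
$\{S_1>s\}$. It follows that
\begin{equation*}
\sup_{0\le t\le s}H_t(k)\le e^{kcs}\big\{e^{|\zeta|s}\,\Phi(\zeta,k)+H_s(k)\big\}<+\infty
\end{equation*}
for all large $s$, which is (\ref{L}). \qed

\end{document}
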